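# A short proof that the distance trisector curve is transcendental

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monterde and Ongay proved that the distance trisector curve is not algebraic by constructing a Galois-conjugate curve and showing that it spirals. We give a short proof that uses no series expansion, conjugate curve or numerical computation. The nearest-point map of the trisector, applied twice, has bounded image. If the trisector lay on an algebraic curve, the inverse of this map would permute the finitely many unbounded branches of that curve. These two facts are incompatible.

## 1. Introduction

Let $p=(0,1)$ and $q=(0,-1)$. A bar denotes reflection in the $x$-axis, so $\bar p=q$.

Asano, Matoušek and Tokuyama [1] proved that there is a unique pair of curves separating $p$ from $q$ such that each point of the first is equidistant from $p$ and the second curve, and each point of the second is equidistant from $q$ and the first curve. They showed that the first curve $C$, the *distance trisector curve*, is the graph of a convex real-analytic function $f:\mathbb R\to\mathbb R$, and that the second is $\bar C$. Thus

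$$|a-p|=\operatorname{dist}(a,\bar C)\qquad\text{for all }a\in C. \tag{1}$$

This is all we quote about the trisector. Note that $f>0$. Indeed, a zero of $f$ would give a point of the $x$-axis at distance $0$ from $p$, and a negative convex function on $\mathbb R$ is constant, which (1) excludes.

**Theorem.** *No nonzero polynomial in $\mathbb R[x,y]$ vanishes on $C$, or on any arc of $C$.*

**Previous work.** The theorem was conjectured in [1]. The only earlier proof I know is that of Monterde and Ongay [2], which has four stages.

1. The recursion of [1] puts the Taylor coefficients of $f$ in $\mathbb Q(\sqrt3)$. Hence an equation for $C$, if one exists, can be taken over that field.
2. Replacing $\sqrt3$ by $-\sqrt3$ gives another series, which converges and continues to a global "conjugate curve".
3. Some initial points and tangents of this curve are located, with the help of numerical computation.
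4. An induction on four sequences of points shows that the conjugate curve meets the $y$-axis infinitely often, contradicting Bézout's theorem.

**What is new.** The proof below needs none of these stages. It combines the elementary geometry of nearest points (Lemma 1) with a pigeonhole argument at infinity (Lemma 2). The new observation is that an equation for $C$ would make the nearest-point map birational, and that this conflicts with the boundedness of its second iterate.

Analyticity is used only to pass from an arc to the whole curve and to choose an irreducible equation. Section 5 shows that it can be avoided for the statement about the whole curve.

**Credit for the ingredients.** I claim no novelty for the geometry in Lemma 1, although it is proved here in full. The nearest-point map comes from [1], where, as I recall, its boundedness is also observed. The formula $F$ below is the classical orthotomic construction, used in [2, Proposition 1]. The formula $G$ is the usual parametrization of the bisector of a point and a curve [3]. Lemma 2 is in the spirit of the "injective implies surjective" theorems of real algebraic geometry [4], but does not use them.

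## 2. The nearest-point map

For each $a\in C$, choose $c=\varphi(a)\in C$ such that $\bar c$ is a point of the closed set $\bar C$ nearest to $a$. This defines a map $\varphi:C\to C$. We have $c\ne q$, since $f>0$. By (1),

$$|a-p|=|a-\bar c|,\qquad\text{or equivalently}\qquad |\bar a-q|=|\bar a-c|. \tag{2}$$

For a point $z$ and a vector $n$, put

$$F(z,n)=\overline{\,p+\frac{2\langle z-p,n\rangle}{|n|^2}\,n\,},\qquad\quad G(z,n)=\overline{\,z+\frac{|q-z|^2}{2\langle q-z,n\rangle}\,n\,},$$

each being defined when its denominator is nonzero. The point $\overline{F(z,n)}$ is the mirror image of $p$ in the line through $z$ perpendicular to $n$. The point $\overline{G(z,n)}$ is equidistant from $z$ and $q$, because

$$|w-q|^2-|w-z|^2=|q-z|^2-2s\langle q-z,n\rangle\qquad\text{for } w=z+sn. \tag{3}$$

The triangle inequality therefore gives

$$|G(z,n)-p|=\bigl|\overline{G(z,n)}-q\bigr|\ \ge\ \tfrac12|z-q|. \tag{4}$$

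**Lemma 1.** *Let $a\in C$ and $c=\varphi(a)$. Let $n_a$ and $n_c$ be any nonzero normal vectors to $C$ at $a$ and $c$. Then:*

(i) *$F(a,n_a)=c$.*

(ii) *$G(c,n_c)$ is defined and equals $a$. In particular, $\varphi$ is injective.*

(iii) *$|\varphi(c)-q|\le4$. In particular, $\varphi(\varphi(C))$ is bounded.*

*Proof.* (i) The affine function $z\mapsto|z-\bar c|^2-|z-p|^2$ is nonnegative on $C$ by (1), and it vanishes at $a$ by (2). So its gradient $2(p-\bar c)\ne0$ is normal to $C$ at $a$. Its zero set, the perpendicular bisector of $p$ and $\bar c$, is therefore the tangent line at $a$. Thus $\bar c$ is the mirror image of $p$ in that line.

(ii) Since $c$ is a point of $C$ nearest to $\bar a$, we have $\bar a=c+sn_c$ for some real $s$. By (2) and (3),

$$2s\langle q-c,n_c\rangle=|q-c|^2>0. \tag{5}$$

Solving for $s$ gives the claim.

(iii) Let $L$ be the tangent line at $c$, and scale $n_c$ to have second coordinate $1$. The point $\bar a=c+sn_c$ is below the $x$-axis and $c$ is above it, so $s<0$. By (5),

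$$\langle q-c,n_c\rangle<0.$$

By (i) applied to $c$, we have $\overline{\varphi(c)}=p+2\langle c-p,n_c\rangle n_c/|n_c|^2$. This point is below the $x$-axis and $p$ is above it, so

$$\langle p-c,n_c\rangle>0.$$

Thus $L$ separates $p$ from $q$, and

$$|\varphi(c)-q|=\bigl|\overline{\varphi(c)}-p\bigr|=2\operatorname{dist}(p,L)\le2|p-q|=4.\qquad\blacksquare$$

## 3. A pigeonhole argument at infinity

**Lemma 2.** *Let $Z\subset\mathbb R^2$ be the zero set of a nonconstant squarefree polynomial $P\in\mathbb R[x,y]$, and let $E\subset Z$ be finite. Let $g:Z\setminus E\to Z$ be continuous and injective, with $|g(z)|\to\infty$ as $|z|\to\infty$. Then $g$ maps bounded sets to bounded sets.*

The content of the lemma is that $g$ cannot blow up at a point of $E$.

*Proof.* After rotating the coordinates and scaling $P$, we may assume that $P$ is monic in $y$. Then a subset of $Z$ is bounded if and only if $x$ is bounded on it.

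Since $P$ is squarefree, its discriminant with respect to $y$ is a nonzero polynomial in $x$. Choose $R>0$ such that it has no zero with $|x|>R$. For such $x$ the roots of $P(x,\cdot)$ are simple and vary continuously. The number of real roots is locally constant there, because nonreal roots come in conjugate pairs. So $Z\cap\{|x|>R\}$ has finitely many connected components $T_1,\dots,T_k$, each the graph of a continuous function over $(R,\infty)$ or $(-\infty,-R)$. We call them the *tails* of $Z$.

Let $B\subset Z\setminus E$ be bounded. Choose $R'>R$ so large that each set $T_i'=T_i\cap\{|x|>R'\}$ avoids $B\cup E$ and is mapped by $g$ into $\{|x|>R\}$. The image $g(T_i')$ is connected and unbounded. Hence it lies in a single tail and contains all but a bounded part of that tail.

Since $g$ is injective, the $k$ images $g(T_i')$ are pairwise disjoint, so they lie in $k$ different tails. There are only $k$ tails, so these images cover all of $Z$ except a bounded set. By injectivity, $g(B)$ is disjoint from every $g(T_i')$. Hence $g(B)$ is bounded. $\blacksquare$

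## 4. Proof of the theorem

Suppose a nonzero polynomial $P$ vanishes on an arc of $C$. Since $f$ is analytic, $P(x,f(x))=0$ for all $x$. A product of nonzero analytic functions on $\mathbb R$ is nonzero, so we may take $P$ irreducible. Let $Z\supset C$ be its real zero set.

Two polynomials in $\mathbb R[x,y]$ with no common factor have finitely many common zeros [5, §1.6]. Consequently:

> $(*)$ A polynomial with infinitely many zeros on $Z$ is divisible by $P$, and so vanishes on all of $Z$.

**Step 1. The map $\varphi$ and its inverse are rational.** One partial derivative of $P$ is nonzero and has smaller degree than $P$. So by $(*)$, the gradient $\nabla P$ has only finitely many zeros on $Z$. At every other point of $C$ it is a nonzero normal vector to $C$. Define rational maps of the plane by

$$h(z)=F(z,\nabla P(z)),\qquad g(z)=G(z,\nabla P(z)).$$

Since $\varphi$ is injective, both $\nabla P(a)$ and $\nabla P(\varphi(a))$ are nonzero for all but finitely many $a\in C$. Lemma 1 gives

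$$h(a)=\varphi(a)\quad\text{and}\quad g(\varphi(a))=a\qquad\text{for all but finitely many }a\in C. \tag{6}$$

**Step 2. The inverse extends to an injection on $Z$, outside a finite set.** By (6), there are infinitely many points $z=\varphi(a)\in Z$ at which $g(z)$ and $h(g(z))$ are defined and

$$P(g(z))=0,\qquad h(g(z))=z. \tag{7}$$

Clear denominators in (7). The denominators are polynomials in $z$ that are nonzero at these points, so by $(*)$ their zeros on $Z$ form a finite set $E$. The resulting polynomial equations hold at infinitely many points of $Z$, so by $(*)$ they hold on all of $Z$. Thus (7) holds throughout $Z\setminus E$. In particular, $g:Z\setminus E\to Z$ is continuous and injective.

**Step 3. The contradiction.** By (4), $|g(z)|\to\infty$ as $|z|\to\infty$. By Lemma 2, $g$ maps bounded subsets of $Z\setminus E$ to bounded sets.

For any $S\subset C$, the set $g(\varphi(S)\setminus E)$ contains all but finitely many points of $S$, by (6) and the injectivity of $\varphi$. Therefore

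$$\varphi(S)\text{ bounded}\quad\Longrightarrow\quad S\text{ bounded}.$$

By Lemma 1(iii), $\varphi(\varphi(C))$ is bounded. Hence $\varphi(C)$ is bounded, and hence so is $C$. But $C$ is the graph of a function on all of $\mathbb R$. This contradiction proves the theorem. $\blacksquare$

## 5. Remark: analyticity is only a convenience

This section is not needed for the theorem. It shows that the difficulty does not lie in the analyticity result quoted from [1].

**Proposition.** *If $f:\mathbb R\to(0,\infty)$ is differentiable and its graph $C$ satisfies (1), then no nonzero polynomial vanishes on all of $C$.*

*Proof.* Section 2 used only these hypotheses. Suppose a nonzero polynomial vanishes on $C$. Let $P=P_1\cdots P_m$ be the product of those of its distinct irreducible factors that have infinitely many zeros on $C$. Then $P(x,f(x))=0$ for all but finitely many $x$, and hence for all $x$ by continuity.

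The zero sets $Z_i$ of the $P_i$ meet pairwise in finite sets, and $\nabla P$ has finitely many zeros on $Z=\bigcup Z_i$. So Step 1 applies.

For each $i$, the infinite set $\varphi(C\cap Z_i)$ meets some $Z_{j(i)}$ in an infinite set. The argument of Step 2, applied on $Z_{j(i)}$, gives $P_i(g(z))=0$ and $h(g(z))=z$ for all but finitely many $z\in Z_{j(i)}$.

If $j(i)=j(i')$ with $i\ne i'$, then $g$ would map an infinite set injectively into the finite set $Z_i\cap Z_{i'}$. So $j$ is a permutation, and (7) holds on $Z$ outside a finite set. Step 3 now applies unchanged. $\blacksquare$
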